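# Faithfulness of the logical embedding of RDF(S), by duplicating elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bruijn and Heymans showed that simple, RDF, RDFS and extensional RDFS entailment embed faithfully into F-logic. We give a short proof that treats the four regimes at once. Take any model of the axioms and adjoin the value of each literal as a duplicate of the element that the literal denotes. Equality-free sentences cannot detect duplicates, so no axiom has to be checked again. The proof uses no Herbrand models, Skolemization or rule closures, and it extends to datatypes. We also correct the published datatype theorems, and we prove that RDFS entailment is PTime-complete using a countermodel with two elements.

## 1. Introduction

De Bruijn and Heymans [1] translate each RDF graph $G$ into a sentence $tr(G)$ and each entailment regime $x$ into a theory $\Psi^x$. Their central theorem is the following.

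**Theorem 1** ([1, Theorem 1]). *Let $S,E$ be generalized RDF graphs over a vocabulary $V$, and let $x\in\{s,rdf,rdfs,erdfs\}$. Then*

$$S\models_x E\iff \{tr(S)\}\cup\Psi^x\models tr(E),$$

*and $S$ is $x$-satisfiable if and only if $\{tr(S)\}\cup\Psi^x$ has a model.*

### Known proofs

The difficult direction turns a logical model into an RDF interpretation, in which literals must denote prescribed values.

The proof in [1, App. C.2] first obtains a Herbrand model from the Herbrand model theorem of first-order logic. It then rewrites the triples of that model, *replacing* literals by their values. The verification of the semantic conditions is left to the reader, and it needs care. As printed, the construction leaves each replaced literal in the domain without its `Resource` triple, which RDFS forbids. For datatypes the construction is carried out twice more, after equality has been eliminated by congruence axioms [1, App. C.6–C.7].

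Hayes [2] and ter Horst [3] prove related completeness theorems by building canonical models from rule closures. That method does not apply directly to the non-Horn theory $\Psi^{erdfs}$. The RIF specification [4] proves similar embeddings for simple, RDF and RDFS entailment, amending its construction from one regime to the next. I know of no earlier proof of the whole theorem simpler than that of [1].

### What is new

We *copy* elements instead of replacing them. The resulting proof, in Section 3, is simpler in three respects.

1. It starts from an arbitrary model, so no model existence theorem is needed. Its only logical tool is an induction on formulas.
2. All axioms, including the non-Horn ones, transfer in one step.
3. The same construction handles $D^*$ entailment. Equality need not be eliminated, because the equality axioms say exactly that the copying map is well defined.

The invariance lemma we use is textbook material [5, §2.2]. Hayes and ter Horst already use "surrogate" maps to read triples about values off a rule closure. The simplification comes from applying such a map to an arbitrary model and letting invariance do the verification.

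Sections 4 and 5 are supplements, on datatypes and on the two lower bounds of [1]. The datatype theorems of [1] are false as printed, so we give counterexamples and prove corrected versions. We do not treat the separate "direct" embedding of a fragment of eRDFS [1, §§3.3–3.4].

## 2. Definitions

This section restates the definitions of [1] in a single notation.

### Graphs and structures

A vocabulary $V$ is a set of *names*: URIs, plain literals and typed literals. It includes the built-in names of the regime. A *generalized graph* is a finite set of triples of names and blank nodes.

A *structure* $M$ consists of a nonempty universe, an element $c^M$ for each name $c$, and a ternary relation written $\langle s,p,o\rangle$. This relation is the F-logic molecule $s[p\twoheadrightarrow o]$, the only kind of molecule that the embedding uses. The sentence $tr(G)$ is the conjunction of the triples of $G$, with its blank nodes existentially quantified.

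We write $a\mathrel\varepsilon c$ for $\langle a,\mathtt{type},c\rangle$, and abbreviate `subPropertyOf` and `subClassOf` to `sp` and `sc`.

### Interpretations

An *interpretation* $I$ has a nonempty set $IR$ of resources, a set $IP$ of properties, and a set $LV\subseteq IR$ containing the plain literals. Each $p\in IP$ has an extension $IEXT(p)\subseteq IR^2$. We read $IEXT(p)$ as empty for $p\notin IP$. URIs denote elements of $IR\cup IP$, typed literals denote elements of $IR$, and plain literals denote themselves.

Let $|I|$ be the structure with universe $IR\cup IP$, the same denotations, and

$$\langle s,p,o\rangle\iff (s,o)\in IEXT(p).$$

Then $I$ *satisfies* $G$ if $|I|\models tr(G)$.

*Remark.* Blank nodes here range over $IR\cup IP$, whereas [1] writes $IR$. This makes no difference for $x\ne s$, where $IP\subseteq IR$, or for graphs without blank predicates. In the remaining case Theorem 1 is false without a correction. Take $IR=\{0\}$, $IP=\{1\}$ and $IEXT(1)=\{(0,0)\}$, with $a\mapsto0$ and $p\mapsto1$. This satisfies $\langle a,p,a\rangle$, but no $b\in IR$ satisfies $\langle a,b,a\rangle$.

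### The regimes

For $x\neq s$, a literal of datatype `XMLLiteral` is *well-typed* if its string lies in the XML lexical space, and *ill-typed* otherwise. For $x=s$, no literal counts as either.

Call the plain and well-typed literals *rigid*. Each rigid name $c$ has a prescribed value $\operatorname{val}(c)$, namely itself or its XML value. Distinct rigid names have distinct values.

Let $\Gamma^s=\emptyset$. Each of the next three theories extends the previous one. Free variables are universally quantified, and the numbers are those of the semantic conditions in [1, App. A].

| No. | Sentence |
|---|---|
| | **$\Gamma^{rdf}$** |
| 1 | the RDF axiomatic triples |
| 3 | $t\mathrel\varepsilon\mathtt{XMLLiteral}$, for each well-typed XML literal $t$ |
| 4 | $\neg(t\mathrel\varepsilon\mathtt{XMLLiteral})$, for each ill-typed XML literal $t$ |
| | **$\Gamma^{rdfs}$** |
| 5 | the RDFS axiomatic triples |
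| 6 | $a\mathrel\varepsilon\mathtt{Resource}$ |
| 7 | $\langle p,\mathtt{domain},c\rangle\wedge\langle s,p,o\rangle\to s\mathrel\varepsilon c$ |
| 8 | $\langle p,\mathtt{range},c\rangle\wedge\langle s,p,o\rangle\to o\mathrel\varepsilon c$ |
| 9 | `sp` is transitive, and $p\mathrel\varepsilon\mathtt{Property}\to\langle p,\mathtt{sp},p\rangle$ |
| 10 | $\langle p,\mathtt{sp},q\rangle\wedge\langle s,p,o\rangle\to\langle s,q,o\rangle$ |
| 11 | $c\mathrel\varepsilon\mathtt{Class}\to\langle c,\mathtt{sc},\mathtt{Resource}\rangle$ |
| 12 | $\langle c,\mathtt{sc},d\rangle\wedge a\mathrel\varepsilon c\to a\mathrel\varepsilon d$ |
| 13 | `sc` is transitive, and $c\mathrel\varepsilon\mathtt{Class}\to\langle c,\mathtt{sc},c\rangle$ |
| 14 | $p\mathrel\varepsilon\mathtt{ContainerMembershipProperty}\to\langle p,\mathtt{sp},\mathtt{member}\rangle$ |
| 15 | $c\mathrel\varepsilon\mathtt{Datatype}\to\langle c,\mathtt{sc},\mathtt{Literal}\rangle$ |
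| | **$\Gamma^{erdfs}$** |
| 7′ | $\forall s,o\,(\langle s,p,o\rangle\to s\mathrel\varepsilon c)\to\langle p,\mathtt{domain},c\rangle$ |
| 8′ | $\forall s,o\,(\langle s,p,o\rangle\to o\mathrel\varepsilon c)\to\langle p,\mathtt{range},c\rangle$ |
| 10′ | $p,q\mathrel\varepsilon\mathtt{Property}\wedge\forall s,o\,(\langle s,p,o\rangle\to\langle s,q,o\rangle)\to\langle p,\mathtt{sp},q\rangle$ |
| 12′ | $c,d\mathrel\varepsilon\mathtt{Class}\wedge\forall a\,(a\mathrel\varepsilon c\to a\mathrel\varepsilon d)\to\langle c,\mathtt{sc},d\rangle$ |

The axiomatic triples are fixed lists of ground atoms over the built-in names [2, §§3.1, 4.1]. Section 3 uses only that (5) contains $\mathtt{XMLLiteral}\mathrel\varepsilon\mathtt{Datatype}$.

An *$x$-interpretation* is an interpretation $I$ with $|I|\models\Gamma^x$ that meets three further conditions.

- **(P)** If $x\ne s$, then $IP=\{p:p\mathrel\varepsilon\mathtt{Property}\}$.
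- **(R)** Every rigid name denotes its value.
- **(L)** $LV$ contains the values of all plain and well-typed literals, and the denotation of no ill-typed literal. If $x\in\{rdfs,erdfs\}$, then $LV=\{a:a\mathrel\varepsilon\mathtt{Literal}\}$.

This only regroups [1, Tables 4–6]. Condition (P) is their condition 2, while (R) and (L) collect the rest of conditions 3, 4 and 6. Their 10′ and 12′ also say that `sp` relates properties and `sc` relates classes. This already follows from (7), (8) and the domain and range triples in (5).

We write $S\models_xE$ if every $x$-interpretation satisfying $S$ satisfies $E$. The graph $S$ is *$x$-satisfiable* if some $x$-interpretation satisfies it.

### The theories

The theory $\Psi^x$ of [1, Table 9] consists of $\Gamma^x$ and the following axioms.

- **(A1)** If $x\ne s$: $\ \langle s,p,o\rangle\to p\mathrel\varepsilon\mathtt{Property}$.
- **(A2)** If $x\in\{rdfs,erdfs\}$: $\ t\mathrel\varepsilon\mathtt{Literal}$ for plain $t$, and $\neg(t\mathrel\varepsilon\mathtt{Literal})$ for ill-typed $t$.

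None of these sentences contains equality.

In [1] the negative facts are expressed by facts $illD(t)$ and rules $illD(a)\wedge a\mathrel\varepsilon C\to\bot$. These imply our negative facts. Conversely, a model of ours satisfies them if we let $illD$ hold exactly of the denotations of ill-typed literals. So the two forms are interchangeable.

## 3. Proof of Theorem 1

Write $M\equiv N$ if $M$ and $N$ satisfy the same equality-free sentences.

**Lemma 2.** *Let $h$ map the universe of $N$ onto that of $M$. Suppose that $h(c^N)=c^M$ for every name $c$, and that*

$$N\models\langle s,p,o\rangle\iff M\models\langle h(s),h(p),h(o)\rangle. \tag{$*$}$$

*Then $N\equiv M$.*

*Proof.* We show $N\models\varphi(\bar a)\iff M\models\varphi(h\bar a)$ by induction on the equality-free formula $\varphi$. For atoms this is the hypothesis. It is preserved by connectives, and by quantifiers because $h$ is onto. ∎

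**Proposition 3.**

*(a) If $I$ is an $x$-interpretation, then $|I|\models\Psi^x$.*

*(b) If $M\models\Psi^x$, then $M\equiv|I|$ for some $x$-interpretation $I$.*

*Proof.* (a) $\Gamma^x$ holds by definition, (A1) by (P), and (A2) by (L).

(b) Let $W$ be the set of values of rigid names. Rename the elements of $M$ so that its universe $U$ is disjoint from $W$. Define $h:U\cup W\to U$ by

$$h(a)=a\quad(a\in U),\qquad h(\operatorname{val}(c))=c^M\quad(c\text{ rigid}).$$

This is well defined because distinct rigid names have distinct values.

Define a structure $N$ on $U\cup W$ by $(*)$, putting $c^N=\operatorname{val}(c)$ for rigid $c$ and $c^N=c^M$ otherwise. By Lemma 2, $N\equiv M$. In particular, $N\models\Psi^x$.

Now read $N$ as an interpretation $I$. Keep its denotations, and put

$$IR=U\cup W,\qquad IEXT(p)=\{(s,o):N\models\langle s,p,o\rangle\}.$$

Take $IP=IR$ if $x=s$, and otherwise define $IP$ by (P). By (A1), every element with nonempty extension lies in $IP$. Hence $|I|=N$, and $\Gamma^x$, (P) and (R) hold. It remains to choose $LV$ so that (L) holds.

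- If $x\in\{s,rdf\}$, let $LV$ be the set of values of plain and well-typed literals. Ill-typed literals denote elements of $U$, which lie outside $LV$.
- Otherwise let $LV=\{a:a\mathrel\varepsilon\mathtt{Literal}\}$. Axiom (A2) deals with plain and ill-typed literals. A well-typed literal $t$ of datatype $u$ satisfies $t\mathrel\varepsilon u$ and $u\mathrel\varepsilon\mathtt{Datatype}$, so $t\mathrel\varepsilon\mathtt{Literal}$ by (15) and (12). ∎

By Proposition 3, an equality-free sentence holds in some $x$-interpretation if and only if it holds in some model of $\Psi^x$. Apply this to $tr(S)\wedge\neg tr(E)$ and to $tr(S)$. **This proves Theorem 1.** ∎

## 4. Datatypes

### $D^*$ entailment

A datatype has a lexical space, a value space, and a map from the first to the second. A datatype map $D$ assigns datatypes to some URIs of $V$. If $x\ne s$, it assigns the XML datatype to `XMLLiteral`.

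A literal $(\ell,u)$ with $u\in\operatorname{dom}D$ is now *well-typed* if $\ell$ lies in the lexical space of $D(u)$, and *ill-typed* otherwise. The rigid names are the plain literals, the well-typed literals, and the URIs $u\in\operatorname{dom}D$, with $\operatorname{val}(u)=D(u)$. Read (R), (L) and (A2) in this sense.

An *$x$-$D^*$-interpretation* [1, Table 7] satisfies $\Gamma^x$, (P), (R), (L) and, for each $u\in\operatorname{dom}D$:

- **(17)** $u\mathrel\varepsilon\mathtt{Datatype}$;
- **(18)** $t\mathrel\varepsilon u$, for well-typed $t$ of datatype $u$;
- **(19)** $\neg(t\mathrel\varepsilon u)$, for ill-typed $t$ of datatype $u$.

Let $\Theta$ consist of $\Psi^x$, (17)–(19), and

- **(A3)** $c=c'$, whenever $c,c'$ are rigid and have the same value.

**Theorem 4.** *For every $D$ and all four $x$, Proposition 3 and Theorem 1 hold for $x$-$D^*$-interpretations, with $\Theta$ in place of $\Psi^x$.*

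*Proof.* In (a), (A3) follows from (R). In (b), (A3) makes $h$ well defined, and Lemma 2 transfers all the other axioms to $N$. The rest of the proof is unchanged. ∎

The theory in [1, Theorem 4] differs from $\Theta$ in two ways. Each makes that theorem fail already for $x=s$.

- It has (A3) only for literals. If $D(u)=D(u')$ with $u\ne u'$, it misses the entailment from $\langle a,p,u\rangle$ to $\langle a,p,u'\rangle$.
- It excludes an ill-typed literal $t$ from *every* datatype, whereas (19) excludes it only from its own. So it refutes the satisfiable graph $\{t\mathrel\varepsilon u'\}$, where $u'$ names another datatype.

The first difference disappears if $D$ is injective and no datatype is the value of a literal. The second disappears if there are no ill-typed literals. It also disappears for $x\in\{rdfs,erdfs\}$, by (17), (15), (12) and (A2). When both disappear, Theorem 4 is the published statement.

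### $D$ entailment

Let $Y_u$ be the value space of $D(u)$. An *$x$-$D$-interpretation* [1, Table 8] is an $x$-$D^*$-interpretation such that, for each $u\in\operatorname{dom}D$:

- **(20)** $\{a:a\mathrel\varepsilon u\}=Y_u\subseteq LV$.
- **(21–22)** If a URI $u'$ denotes $D(u)$, then a literal $(\ell,u')$ denotes the value of $\ell$ in $D(u)$ when there is one, and an element outside $LV$ otherwise.

Theorem 5 of [1] claims a faithful embedding for *definite* maps. These are maps in which all value spaces are infinite, every family of them is pairwise disjoint or has infinite intersection, and no datatype is a value.

Here is a counterexample. Let $X$ be the XML value space, with $1,2,3\notin X$. Let $D_0$ map `XMLLiteral` to the XML datatype, and map URIs $d,d_1,d_2,d_3$ to datatypes with finite lexical spaces and

$$Y_d=X\cup\{1,2,3\},\qquad Y_{d_i}=X\cup\{i\}.$$

This map is definite. By (20), $a\mathrel\varepsilon d_1$ entails $a\mathrel\varepsilon d$. But for $x=s$ and a vocabulary without literals, the theory of [1, Table 10] is consistent with $a\mathrel\varepsilon d_1$ and has no rule whose conclusion is a triple. It therefore misses this entailment.

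Duplication gives a replacement, under finiteness assumptions but without definiteness. Assume that $D$ is finite, that $V$ is countable with finitely many literals, and that no datatype of $D$ lies in $Y=\bigcup_uY_u$.

Partition $Y$ into finitely many *cells* according to membership in the sets $Y_u$. For a cell $K$, let

$$\chi_K(z)=\bigwedge_{u:\,K\subseteq Y_u}z\mathrel\varepsilon u\ \wedge\bigwedge_{u:\,K\not\subseteq Y_u}\neg(z\mathrel\varepsilon u).$$

Add rigid constants for all elements of finite cells and for one element of each infinite cell. Let $\Theta^+$ be $\Theta$, with (A3) extended to these constants, together with the following for each $u\in\operatorname{dom}D$.

- **(A4)** $c\mathrel\varepsilon u$ for rigid $c$ with value in $Y_u$, and $\neg(c\mathrel\varepsilon u)$ for all other rigid $c$ and all ill-typed $c$.
- **(A5)** $z\mathrel\varepsilon u\to\bigvee_{c\text{ rigid}}z=c\ \vee\ \bigvee_{K\text{ infinite}}\chi_K(z)$.

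**Theorem 5.** *Under these assumptions, Proposition 3 and Theorem 1 hold for $x$-$D$-interpretations, with $\Theta^+$ in place of $\Psi^x$.*

*Proof.* (a) Let the new constants denote their values. Then (A4) and (A5) follow from (20), (R) and (L).

(b) By the Löwenheim–Skolem theorem we may take the universe $U$ of $M$ countable. We may also take it disjoint from $W\cup Y$. Let $U_0$ be the set of elements satisfying none of the formulas $z\mathrel\varepsilon u$ with $u\in\operatorname{dom}D$.

Define $h:U_0\cup W\cup Y\to U$ as before on $U_0\cup W$. For each infinite cell $K$, the set defined by $\chi_K$ in $M$ is countable, and it is nonempty by (A4). Let $h$ map the infinite set $K\setminus W$ onto it.

By (A5), $h$ is onto. By (A4) and the construction, $h(r)\mathrel\varepsilon u$ holds exactly when $r\in Y_u$. Hence $h(Y)=U\setminus U_0$. Let rigid names denote their values, and let every other name $c$ denote a preimage of $c^M$ in $U_0\cup Y$. Ill-typed literals then denote elements of $U_0$, by (A4).

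Define $N$ and $I$ as before, adding $Y$ to $LV$ if $x\in\{s,rdf\}$. In the other regimes, $Y\subseteq LV$ by (17), (15) and (12). So $I$ is an $x$-$D^*$-interpretation satisfying (20). No URI outside $\operatorname{dom}D$ denotes a datatype of $D$, so (21–22) follow from (R) and (L). ∎

## 5. Complexity

In this section the vocabulary consists of the built-in names, the datatype URIs, and the names in the input. As usual, well-typedness of XML literals is taken to be decidable in polynomial time.

We use two more facts about the axiomatic triples. The only one with predicate `sp` is $\langle\mathtt{isDefinedBy},\mathtt{sp},\mathtt{seeAlso}\rangle$. Also, the list is finite apart from a fixed finite pattern repeated for each name `rdf:_n`.

**Theorem 6** ([3]; [1, Proposition 12]). *RDFS entailment is in PTime when $E$ is ground or fixed. It is PTime-hard for ground $S$ and a fixed ground triple $E$.*

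The encoding below is essentially that of [1], where the countermodel is left to the reader. The two-element countermodel is our addition.

*Proof. Hardness.* The following form of path system accessibility is PTime-complete under logspace reductions [6]. Given a set $H$ of clauses $b\wedge c\to a$ over propositional variables and the constant $\top$, decide whether $H$ implies a fixed variable $g$.

Treat the variables as new URIs, write `sp` for $\top$, and put

$$S=\{\langle a,b,c\rangle:(b\wedge c\to a)\in H\},\qquad E=\{\langle g,\mathtt{sp},\mathtt{sp}\rangle\}.$$

Suppose $H$ implies $g$. In a model of $tr(S)$ and $\Psi^{rdfs}$, call $a$ *true* if $\langle a,\mathtt{sp},\mathtt{sp}\rangle$ holds. Then `sp` is true, by (5), (A1) and (9). If $\langle a,b,c\rangle\in S$ and $b,c$ are true, then (10) gives $\langle a,\mathtt{sp},c\rangle$, and (9) makes $a$ true. So this assignment satisfies $H$, and $E$ holds.

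Conversely, take an assignment that satisfies $H$ with $g=0$. On the universe $\{0,1\}$ define

$$\langle s,p,o\rangle\iff(p\wedge o\to s).$$

Let each variable denote its truth value, let `sp` denote $1$, and let all other names denote $0$. Then $S$ holds and $E$ fails.

To check $\Psi^{rdfs}$, note that there are no literals, and that every triple with predicate or object $0$ holds. This settles all axioms except (9) and (10). Since $\langle p,\mathtt{sp},q\rangle$ means $q\to p$, (9) holds. Axiom (10) says that $q\to p$ and $p\wedge o\to s$ imply $q\wedge o\to s$, which is true. By Theorem 1, $S\not\models_{rdfs}E$.

*Membership.* We use the standard closure argument. Let $U$ consist of the terms of $S$, the names of $E$, and the built-in names other than `rdf:_n` for $n>1$. Close $S$ under the facts and rules of $\Psi^{rdfs}$ instantiated over $U$. There are at most $|U|^3$ triples, so this takes polynomial time. Regard the result as a structure $C$, in which each omitted `rdf:_n` denotes `rdf:_1`.

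Every model of $tr(S)$ and $\Psi^{rdfs}$ satisfies the derived triples under its witnesses for the blank nodes of $S$. So if $C$ violates a negative fact, there is no such model. Otherwise $C$ is itself one. By Theorem 1, $S\models_{rdfs}E$ exactly when $C$ violates a negative fact or satisfies $tr(E)$. For ground or fixed $E$, this can be tested in polynomial time. ∎

A variant of the colouring reduction in [1, Proposition 14] gives the second lower bound, even for a definite map.

**Theorem 7.** *For the map $D_0$ and a fixed graph $E$, deciding $S\models_{s\text{-}D_0}E$ is coNP-hard.*

*Proof.* Given an undirected graph $G$, let $S$ contain $v\mathrel\varepsilon d$ for each vertex, $\langle v,\mathtt{edge},w\rangle$ for each edge, and $d_i\mathrel\varepsilon\mathtt{Colour}$ for $i=1,2,3$. With blank nodes $y,z,c$, let

$$E=\{\langle y,\mathtt{edge},z\rangle,\ y\mathrel\varepsilon c,\ z\mathrel\varepsilon c,\ c\mathrel\varepsilon\mathtt{Colour}\}.$$

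We show that $S$ entails $E$ exactly when $G$ is not 3-colourable, which is a coNP-complete property [7].

In any model of $S$, each vertex has some type $d_i$, by (20). If $G$ is not 3-colourable, two adjacent vertices share such a type, so $E$ holds.

Conversely, let $f$ be a proper colouring with colours $1,2,3$. Let each vertex $v$ denote $f(v)$, each datatype URI its datatype, and the other names distinct new objects. Put $LV=Y_d$, and let $IR=IP$ consist of $LV$ and all denotations. Make true only the triples required by $S$, (17) and (20). There are no literals, so this is an $s$-$D_0$-interpretation satisfying $S$. A match for $E$ would give an edge $vw$ with $f(v)=f(w)$, so $E$ fails. ∎

Consequently, the polynomial bound for definite maps claimed in [1, Proposition 15] fails unless P = NP.
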